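\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\ETL}{\mathcal{ETL}}
\newcommand{\ECQ}{\mathcal{ECQ}}
\newcommand{\ISL}{\mathcal{IS}_{\leq}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Nt}{\mathbb{N}}
\newcommand{\Bt}{\mathbb{B}}
\newcommand{\Kt}{\mathbb{K}}
\newcommand{\Pt}{\mathbb{P}}
\newcommand{\Et}{\mathbb{E}}
\newcommand{\Gt}{\mathbb{G}}
\newcommand{\Qt}{\mathbb{Q}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\rr}{\mathsf{r}}
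\newcommand{\nnot}{{\sim}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Calculi for logics of involutive Stone algebras]{Hilbert calculi and
conservative expansions for logics of involutive Stone algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcelino and Rivieccio associate to each extension $\LL$ of the Belnap-Dunn
logic a conservative expansion $\LL^\nabla$, which extends the
order-preserving logic $\ISL$ of involutive Stone algebras. The known method
for obtaining a single-conclusion calculus for $\LL^\nabla$ needs proof by
cases, a property of only five non-trivial logics $\LL$. We obtain such a
calculus for every finitary $\LL$, and show that finitarity cannot be dropped.
Simply adding the rules of $\LL$ to $\ISL$ does not suffice in general. We
prove that, for finitary $\LL$, the interval from $\ISL+\LL$ to $\LL^\nabla$
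has exactly $1$, $6$, $10$ or $2^{2^{\aleph_0}}$ elements, and we characterize
each case syntactically. Both $\ISL$ and the Belnap-Dunn logic turn out to
have exactly $2^{2^{\aleph_0}}$ extensions. The map $\LL\mapsto\LL^\nabla$ is
a lattice embedding on finitary logics, but fails to preserve binary joins of
arbitrary ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An involutive Stone algebra (IS-algebra) is a De Morgan algebra with an
operator $\nabla$ that preserves meets and sends each element to the least
Boolean element above it. These algebras come from the work of Cignoli and de
Gallego on \L ukasiewicz algebras~\cite{CiGa}. Their order-preserving logic
$\ISL$ was introduced by Cant\'u and Figallo~\cite{CaFi}, and has since been
studied, in an equivalent language, as the logic of perfect paradefinite
algebras~\cite{GGMMR,GMMR}.

Marcelino and Rivieccio~\cite{MR} related $\ISL$ to the \emph{super-Belnap
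logics}, the extensions of the Belnap-Dunn logic $\B$. By adjoining new bounds
to the models of such a logic $\LL$, they define a conservative expansion
$\LL^\nabla\supseteq\ISL$, and deduce that $\ISL$ has at least continuum many
extensions. Their main theorem yields a calculus for $\LL^\nabla$ consisting
of one for $\LL$ and a fixed set of \emph{multiple-conclusion} rules.

The passage to an ordinary Hilbert calculus uses a theorem of Shoesmith and
Smiley~\cite[Thm.~5.37]{ShSm} that requires proof by cases. Accordingly, the
single-conclusion calculi of Gomes, Greati, Marcelino, Marcos and
Rivieccio~\cite{GGMMR} concern matrices whose filters are prime. This is a
severe restriction: P\v{r}enosil~\cite{Pr} showed that there are continuum
many finitary super-Belnap logics, of which only five non-trivial ones admit
proof by cases. Proposition~5.9 of~\cite{MR} asserts that
$\LL^\nabla=\ISL+\LL$ without any restriction, but this is false
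(Example~\ref{ex:ecq}).\footnote{All references to~\cite{MR}, including this
correction, are to the preprint of February 2021. To our recollection, the
journal version assumes at this point that the base logic has a disjunction.}

Our first result removes the restriction. For \emph{every} finitary $\LL$, a
calculus for $\LL^\nabla$ relative to $\ISL$ is obtained by attaching a
disjunct $\nabla z$ to the premisses and the conclusion of each rule of a
calculus for $\LL$ (Theorem~\ref{th:ax}). Hence $\LL\mapsto\LL^\nabla$
preserves and reflects finite axiomatizability, and is a lattice embedding on
finitary logics.

Our second result determines how far $\ISL+\LL$ falls short of $\LL^\nabla$.
For finitary $\LL$, the interval between them, which consists of conservative
expansions of $\LL$, has exactly
\[
1,\qquad 6,\qquad 10\qquad\text{or}\qquad 2^{2^{\aleph_0}}
\]
elements, and we say when each value occurs (Theorem~\ref{th:count}). In
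particular, $\LL^\nabla=\ISL+\LL$ if and only if $\LL$ can be axiomatized
over $\B$ by finite rules with classically satisfiable premisses. We also
raise the lower bound $2^{\aleph_0}$ of~\cite{MR,GGMMR,Pr} for the number of
extensions of $\ISL$ and of $\B$ to the exact value $2^{2^{\aleph_0}}$. (The
same cardinal is known to occur for Abelian logic~\cite{CJN}.)

Several of our tools are borrowed. Attaching a side formula to rules is a
standard device in the theory of disjunctions~\cite{ShSm,CiNo}; here the side
formula ranges over Boolean values only. Our stalks are a matrix version of
the Pierce stalks used in Boolean product representations
(cf.~\cite[Ch.~IV]{BuSa}). The correspondence between matrices and graphs is
due to P\v{r}enosil~\cite{Pr}, as is the idea of using the universality of the
homomorphism order to produce a non-finitary logic.

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:sem} reduces
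validity in a matrix to properties of its stalks. The axiomatization is given
in Section~\ref{sec:ax}. Section~\ref{sec:int} classifies the intervals and
treats non-finitary logics, and Section~\ref{sec:conc} lists what remains
open.

\section{Algebraic and logical preliminaries}\label{sec:prel}

Let $\Sigma=\{\land,\lor,\nnot,\bot,\top\}$ and
$\Sigma^\nabla=\Sigma\cup\{\nabla\}$, with a countably infinite set of
variables. A \emph{rule} $\Gamma\vdash\varphi$ always has a single conclusion,
and is \emph{finite} if $\Gamma$ is. A \emph{logic} is a structural
consequence relation, viewed as a set of rules; it need not be finitary. We
write $\LL+\R$ for the least logic, in the language of $\LL$, that contains
$\LL$ and the rules $\R$.

An \emph{IS-algebra} is a De Morgan algebra with a unary operation satisfying
\[
\nabla\bot\approx\bot,\quad x\leq\nabla x,\quad
\nabla(x\land y)\approx\nabla x\land\nabla y,\quad
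\nabla x\land\nnot\nabla x\approx\bot .
\]
The varieties of De Morgan algebras and of IS-algebras are finitely generated,
hence locally finite. A \emph{DM-matrix} (\emph{IS-matrix}) is a pair
$\tuple{\A,F}$, where $\A$ is a De Morgan algebra (IS-algebra) and $F$ is a
non-empty lattice filter. It is \emph{proper} if $F\neq A$. The finitary
logics $\B$ and $\ISL$ are determined by all DM-matrices and all IS-matrices,
respectively. By the Lindenbaum construction, each extension of $\B$ (of
$\ISL$) is determined by those proper DM-matrices (IS-matrices) that are
models of it. We call an IS-matrix a model of a super-Belnap logic $\LL$ when
its $\Sigma$-reduct is one; equivalently, when it is a model of $\ISL+\LL$.

A set of formulas is \emph{satisfiable} in a matrix if some valuation
designates all its members. Homomorphisms of matrices preserve designation,
and \emph{strict} ones also reflect it. We use the following standard facts,
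often tacitly.
\begin{enumerate}[(M1)]
\item If there is a homomorphism $\Mt\to\Nt$, every set satisfiable in $\Mt$
is satisfiable in $\Nt$. If it is strict, then $\Log\Nt\subseteq\Log\Mt$. If
it is strict and onto, the two matrices have the same logic and the same
satisfiable sets.
\item A rule fails in $\Mt\times\Nt$ iff it fails in some factor and its
premisses are satisfiable in both.
\item A finite rule that fails in a DM- or IS-matrix fails in a finite
submatrix. A finite IS-matrix that is not a model of a logic
$\Lambda\supseteq\ISL$ refutes a finite rule of $\Lambda$.
\end{enumerate}
For the last claim, identify the variables that have the same value under a
refuting valuation, and use local finiteness.

Let $\mathbf{DM}_4$ be the De Morgan algebra on $\{0,a,b,1\}$ in which $a,b$
are incomparable and fixed by $\nnot$. Its subalgebras on $\{0,a,1\}$ and
$\{0,1\}$ are $\mathbf K_3$ and $\mathbf B_2$. Put
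\begin{gather*}
\Mt_4=\tuple{\mathbf{DM}_4,\{a,1\}},\qquad \Et_4=\tuple{\mathbf{DM}_4,\{1\}},\\
\Pt_3=\tuple{\mathbf K_3,\{a,1\}},\qquad \Kt_3=\tuple{\mathbf K_3,\{1\}},\qquad
\Bt_2=\tuple{\mathbf B_2,\{1\}},
\end{gather*}
and consider the rules
\[
\text{(EM)}\ \ \vdash q\lor\nnot q,\qquad
\text{(DS)}\ \ p\land(\nnot p\lor q)\vdash q,\qquad
\text{(ECQ)}\ \ p\land\nnot p\vdash\bot .
\]
We have $\B=\Log\Mt_4$, $\LP:=\Log\Pt_3=\B+\text{(EM)}$ and
$\ETL:=\Log\Et_4=\B+\text{(DS)}$; see~\cite{AlPrRi}. Let
$\ECQ:=\B+\text{(ECQ)}$. By~\cite{Pr}, every proper extension of $\B$ contains
$\LP\cap\ECQ$.

A set is \emph{classically satisfiable} if it is satisfiable in $\Bt_2$. As
$\Bt_2$ is a submatrix of every proper DM-matrix, such sets are satisfiable in
all DM-matrices, and $\Bt_2$ is a model of every non-trivial super-Belnap
logic. A \emph{glut} of $\tuple{\A,F}$ is an element $c$ with
$c,\nnot c\in F$.

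\begin{lemma}\label{lem:glut}
Let $\Mt$ be a proper DM-matrix.
\begin{enumerate}[(i)]
\item If $\Mt$ refutes {\rm(EM)}, then $\Kt_3$ is a model of $\Log\Mt$.
\item If $\Mt$ has a glut, then $\Log\Mt$ is $\LP$ or $\B$, according as
$\Mt$ validates {\rm(EM)} or not.
\end{enumerate}
\end{lemma}

\begin{proof}
The submatrix on $\{0,c\land\nnot c,c\lor\nnot c,1\}$ maps strictly onto
$\Kt_3$ if $c\lor\nnot c$ is undesignated, and onto $\Pt_3$ if $c$ is a glut.
This gives (i) and the first case of (ii). In the second case $\Mt$ refutes
$p\land\nnot p\vdash q\lor\nnot q$, a rule of $\LP\cap\ECQ$.
\end{proof}

\section{Semantical considerations on IS-matrices}\label{sec:sem}

We recall the construction of~\cite{MR}. For a De Morgan algebra $\A$, the
IS-algebra $\A^\nabla$ is obtained by adjoining a new bottom $\hat0$ and a new
top $\hat1$, exchanged by $\nnot$, and setting $\nabla\hat0=\hat0$ and
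$\nabla x=\hat1$ otherwise. For $\Mt=\tuple{\A,F}$ let
$\Mt^\nabla=\tuple{\A^\nabla,F\cup\{\hat1\}}$, and put
\[
\LL^\nabla:=\Log\{\Mt^\nabla:\Mt\text{ is a proper DM-matrix and a model of }\LL\}.
\]
A homomorphism $\Mt\to\Nt$ extends to one $\Mt^\nabla\to\Nt^\nabla$, which is
strict or onto if the original is. So it makes no difference if only reduced
models are used, as in~\cite{MR}. Improper matrices have to be left out, as
in~\cite{GGMMR}, since their expansions refute (ECQ). The map
$\hat0\mapsto0$, $\hat1\mapsto1$ that fixes $A$ shows:
\begin{enumerate}
\item[(M4)] If $\Mt$ is proper, the $\Sigma$-reduct of $\Mt^\nabla$ maps
strictly onto $\Mt$.
\end{enumerate}
Thus $\LL^\nabla$ is a conservative expansion of $\LL$
\cite[Lemma~4.11]{MR}.

\begin{lemma}\label{lem:trans}
Let $\Mt$ be a proper DM-matrix and $\rr$ a rule that fails in $\Mt^\nabla$.
There is a $\Sigma$-rule $\rr'$, finite if $\rr$ is, such that $\rr'$ fails in
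$\Mt$, and $\rr$ fails in $\Nt^\nabla$ for every proper DM-matrix $\Nt$
refuting $\rr'$. Hence $(\Log\CM)^\nabla=\Log\{\Nt^\nabla:\Nt\in\CM\}$ for
every class $\CM$ of proper DM-matrices.
\end{lemma}

\begin{proof}
Fix a refuting valuation. After substituting $\top$ and $\bot$ for the
variables with values $\hat1$ and $\hat0$, we may assume that it sends all
variables into $\Mt$. Working from the inside out, rewrite each formula $\psi$
as a formula $\psi'$ that is $\bot$, $\top$ or a constant-free
$\Sigma$-formula. To do so, absorb constants by the laws for the bounds,
replace $\nabla\bot$ by $\bot$, and replace $\nabla\theta$ by $\top$ for every
other rewritten $\theta$.

If the variables are sent into a proper $\Nt$, constant-free
$\Sigma$-formulas take values in $\Nt$, so $\psi$ and $\psi'$ have the same
value in $\Nt^\nabla$. By (M4), this value is designated iff the value of
$\psi'$ in $\Nt$ is. Take as $\rr'$ the rewritten rule. For the last claim,
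note that if $\Mt$ is a model of $\Log\CM$, then $\rr'$ fails in a member
of~$\CM$.
\end{proof}

Call an IS-matrix \emph{local} if $0\neq1$ and $\nabla x=1$ for all $x\neq0$.
Its elements other than the bounds are \emph{inner}. Each $\Mt^\nabla$ is
local. In a local matrix, $x,y\neq0$ implies $\nabla(x\land y)=1$, so
$x\land y\neq0$. By De Morgan duality, the inner elements are therefore closed
under $\land$, $\lor$ and $\nnot$. If there are any, collapsing them to a
point is an algebra homomorphism onto $\mathbf{IS}_3$, the subalgebra of
$\mathbf K_3^\nabla$ on $\{\hat0,a,\hat1\}$. Writing $\mathbf{IS}_2$ for the
two-element IS-algebra, we single out five local matrices:
\begin{gather*}
\Tt_0=\tuple{\mathbf{IS}_2,\{\hat1\}},\qquad
\Tt_1=\tuple{\mathbf{IS}_3,\{\hat1\}},\qquad \Tt_2=\Bt_2^\nabla,\\
\Qt_0=\tuple{\mathbf{IS}_3,\{a,\hat1\}},\qquad \Qt_1=\Pt_3^\nabla .
\end{gather*}

\begin{lemma}\label{lem:local}
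A proper local matrix with $\Sigma$-reduct $\Mt$ is isomorphic to a submatrix
of $\Mt^\nabla$. Hence every local model of $\LL$ is a model of $\LL^\nabla$.
\end{lemma}

\begin{proof}
Send $0$ to $\hat0$, send $1$ to $\hat1$, and fix the inner elements. Since
these are closed under $\land,\lor,\nnot$, we get a strict embedding. Improper
matrices validate all rules.
\end{proof}

Let $\Nt=\tuple{\A,F}$ be any IS-matrix. The set $C=\{\nabla x:x\in A\}$ is a
subalgebra of $\A$ on which $\nabla$ is the identity and $\nnot$ is a Boolean
complement. (The identities involved can be checked in
$\mathbf{DM}_4^\nabla$, which generates the variety~\cite{CiGa,CaFi}.) Given
an ultrafilter $U$ of $C$, identify $x,y\in A$ when $x\land e=y\land e$ for
some $e\in U$. This is a congruence, because
$\nnot x\land e=\nnot(x\land e)\land e$ and
$\nabla x\land e=\nabla(x\land e)$. The \emph{stalk} $\Nt_U$ is the quotient
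algebra, with the image of $F$ as its filter. As $x\land e=y\land e$ implies
$x\lor\nnot e=y\lor\nnot e$, we have:
\begin{equation}\label{eq:stalk}
\text{the class of $x$ is designated in }\Nt_U\quad\text{iff}\quad
x\lor\nnot e\in F\text{ for some }e\in U .
\end{equation}
The elements of $U$ become $1$ in $\Nt_U$, and the other elements of $C$
become $0$. Since $x\leq\nabla x$, each stalk is local, though possibly
improper.

\begin{lemma}\label{lem:patch}
If a rule fails in an IS-matrix $\Nt$, then it fails in some stalk and its
premisses are satisfiable in every stalk. For finite rules the converse holds.
\end{lemma}

\begin{proof}
If $x\notin F$, then $\{e\in C:x\lor\nnot e\in F\}$ is a proper ideal of $C$,
so some ultrafilter is disjoint from it. By~\eqref{eq:stalk}, an element is
therefore designated in $\Nt$ iff it is designated in every stalk. This proves
the first claim.

For the converse we may assume that the rule is $\gamma\vdash\varphi$. Suppose
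it fails in $\Nt_{U_0}$, and lift a refuting valuation to a valuation $v_0$ on
$\Nt$. There is $e_0\in U_0$ with $v_0(\gamma)\lor\nnot e_0\in F$. Likewise,
for each $U$ there are a valuation $v_U$ and $e_U\in U$ with
$v_U(\gamma)\lor\nnot e_U\in F$. By compactness of the Stone space of $C$,
finitely many $e_U$ have join $1$. Keeping $e_0$ and shrinking the others, we
obtain pairwise disjoint $e_0,\dots,e_n\in C$ with join $1$, and valuations
$v_0,\dots,v_n$ with $v_i(\gamma)\lor\nnot e_i\in F$. Put
$v(p)=\bigvee_i(v_i(p)\land e_i)$ for each variable $p$. Each ultrafilter $U$
contains exactly one $e_i$, and $v$ agrees with $v_i$ in $\Nt_U$. So
$v(\gamma)$ is designated in all stalks, while $v(\varphi)$ is not designated
in $\Nt_{U_0}$. Hence $v$ refutes the rule in $\Nt$.
\end{proof}

\section{Axiomatizing the logics $\LL^\nabla$}\label{sec:ax}

\begin{definition}
The \emph{guarded form} $\rr^g$ of a rule $\rr=(\Gamma\vdash\varphi)$ is
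\[
\{\gamma\lor\nabla z:\gamma\in\Gamma\}\ \vdash\ \varphi\lor\nabla z ,
\]
where the variable $z$ does not occur in $\rr$ (rename variables if
necessary). We let $\R^g=\{\rr^g:\rr\in\R\}$.
\end{definition}

\begin{lemma}\label{lem:guard}
Let $\rr$ be a rule.
\begin{enumerate}[(i)]
\item A local matrix validates $\rr^g$ iff it validates $\rr$. A product of
two local matrices validates $\rr^g$ iff both factors validate $\rr$.
\item If $\rr$ is finite, an IS-matrix validates $\rr^g$ iff all its stalks
validate $\rr$.
\item If $\rr$ is a finite $\Sigma$-rule with classically satisfiable
premisses, an IS-matrix validates $\rr$ iff all its stalks do.
\end{enumerate}
\end{lemma}

\begin{proof}
In a local matrix, $\nabla z$ takes exactly the values $0$ and $1$, which
gives the first claim. The premisses of $\rr^g$ are satisfiable in every
IS-matrix (send $z$ to $1$), and so are those of $\rr$ in (iii). Now apply
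(M2) and Lemma~\ref{lem:patch}.
\end{proof}

\begin{theorem}\label{th:ax}
If $\LL=\B+\R$, where $\R$ is any set of finite $\Sigma$-rules, then
\[
\LL^\nabla=\ISL+\R^g .
\]
\end{theorem}

\begin{proof}
If $\Mt$ is a proper model of $\LL$, then $\Mt^\nabla$ validates $\R$ by (M4),
and hence $\R^g$ by Lemma~\ref{lem:guard}(i). Conversely, let an IS-matrix
$\Nt$ validate $\R^g$. Its stalks are models of $\LL$ by
Lemma~\ref{lem:guard}(ii), and so of $\LL^\nabla$ by Lemma~\ref{lem:local}. By
Lemma~\ref{lem:patch}, no rule of $\LL^\nabla$, finite or not, fails in $\Nt$.
\end{proof}

\begin{corollary}\label{cor:emb}
A super-Belnap logic $\LL$ is finitary (finitely axiomatizable) iff
$\LL^\nabla$ is. The map $\LL\mapsto\LL^\nabla$ is a lattice embedding of the
finitary super-Belnap logics into the finitary extensions of $\ISL$.
\end{corollary}

\begin{proof}
The logics $\B$ and $\ISL$ have finite Hilbert calculi~\cite{AlPrRi,MR,GGMMR}.
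So both properties pass from $\LL$ to $\LL^\nabla$ by Theorem~\ref{th:ax}.
Finitarity passes back by conservativity. Suppose $\LL^\nabla$ has a finite
calculus. Its rules are derivable in $\ISL+\R_0^g$ for some finite set $\R_0$
of finite rules of $\LL$. Then $\LL^\nabla=(\B+\R_0)^\nabla$, so
$\LL=\B+\R_0$.

The map is injective by conservativity, and preserves joins by
Theorem~\ref{th:ax}. It preserves meets by Lemma~\ref{lem:trans}, applied to
the union of the two classes of proper models.
\end{proof}

\begin{example}\label{ex:ecq}
By Theorem~\ref{th:ax}, $\ECQ^\nabla$ is axiomatized over $\ISL$ by
\[
(p\land\nnot p)\lor\nabla z\ \vdash\ \nabla z .
\]
The matrix $\Mt_4^\nabla\times\Tt_0$ has no glut, so it is a model of $\ECQ$.
It refutes the displayed rule under $p\mapsto(a,\hat0)$,
$z\mapsto(\hat0,\hat1)$. Thus $\ISL+\ECQ\neq\ECQ^\nabla$, contrary
to~\cite[Prop.~5.9]{MR}. In fact no fixed set of single-conclusion rules turns
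every $\LL$ into $\LL^\nabla$, since such a set would be contained in
$\B^\nabla=\ISL$.
\end{example}

Up to three small matrices, closure under guarding characterizes the range of
the embedding.

\begin{proposition}\label{prop:range}
A finitary logic $\Lambda\supseteq\ISL$ contains the guarded forms of all its
finite rules iff $\Lambda=\LL^\nabla\cap\Log\mathcal E$ for some finitary
super-Belnap logic $\LL$ and some $\mathcal E\subseteq\{\Tt_0,\Tt_1,\Qt_0\}$.
\end{proposition}

\begin{proof}
Logics of this form are determined by local matrices, so
Lemma~\ref{lem:guard}(i) gives one direction. For the other,
Lemmas~\ref{lem:guard}(ii) and~\ref{lem:patch} and (M3) show that the finite
rules of $\Lambda$ are those valid in its finite proper local models. If such
a model has both designated and undesignated inner elements, these form a
proper DM-matrix $\Mt$, and the model is isomorphic to $\Mt^\nabla$. Otherwise
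it maps strictly onto $\Tt_0$, $\Tt_1$ or $\Qt_0$. Let $\CM$ and $\mathcal E$
collect the matrices that arise in the first and in the second way, and let
$\LL$ be axiomatized by the finite rules valid in $\CM$. By
Lemma~\ref{lem:trans}, $\Lambda$ and $\LL^\nabla\cap\Log\mathcal E$ have the
same finite rules. Both logics are finitary, so they coincide.
\end{proof}

\section{Other conservative expansions}\label{sec:int}

For a finitary super-Belnap logic $\LL$, let $I(\LL)$ be the set of all logics
$\Lambda$, finitary or not, such that
$\ISL+\LL\subseteq\Lambda\subseteq\LL^\nabla$. Let $\LL^c$ be the extension of
$\B$ by those finite rules of $\LL$ whose premisses are classically
satisfiable. For $k\geq1$ consider the following formula and rule:
\[
\chi_k:=(p_1\land\nnot p_1)\lor\dots\lor(p_k\land\nnot p_k),\qquad\quad
(\mathrm{EM}_k)\quad \chi_k\vdash q\lor\nnot q .
\]
If $\LL$ is trivial then $\LL^c=\LL$, because of the rule $\vdash\bot$.

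\begin{lemma}\label{lem:c}
Let $\LL$ be finitary and non-trivial, and let $\Mt$ be a DM-matrix that is a
model of $\LL^c$.
\begin{enumerate}[(i)]
\item Every direct factor of $\Mt$ is a model of $\LL^c$.
\item $\Mt\times\Bt_2$ is a model of $\LL$.
\item If $\Mt$ is not a model of $\LL$, then some $\chi_k$ is satisfiable in
$\Mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from (M2). In (iii), $\Mt$ refutes a finite rule
$\gamma\vdash\varphi$ of $\LL$, and $\gamma$ must be classically
unsatisfiable. In De Morgan algebras, $\gamma$ equals a disjunction of
conjunctions of literals. Each of these conjunctions contains a variable and
its negation. So $\gamma\leq\chi_k$ if $p_1,\dots,p_k$ include the variables
of $\gamma$.
\end{proof}

\subsection{Finite intervals}

\begin{proposition}\label{prop:fin}
Let $\LL$ be finitary with $\LL\neq\LL^c$, and suppose that $\LL^c$ contains
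every $(\mathrm{EM}_k)$. Then $\LL=\LL^c+\mathrm{(ECQ)}$, and all members of
$I(\LL)$ are finitary. There are six of them if $\LL=\LP+\mathrm{(ECQ)}$, and
ten otherwise.
\end{proposition}

\begin{proof}
\emph{Step 1: the models of $\LL^c$.} Suppose some $\chi_k$ is satisfiable in
a proper model of $\LL^c$. Then the model validates (EM), so a designated
value of $\chi_k$ is a glut, and the model defines $\LP$ by
Lemma~\ref{lem:glut}. By Lemma~\ref{lem:c}(iii), this applies to any model of
$\LL^c$ that is not a model of $\LL$. There is such a model, so
$\LL^c\subseteq\LP$ and $\LL\not\subseteq\LP$. The proper models of $\LL^c$
thus fall into two classes. Those with a glut define $\LP$ and are not models
of $\LL$. Those without a glut satisfy no $\chi_k$ and are models of $\LL$.
Hence $\LL=\LL^c+\text{(ECQ)}$.

If $\LL$ contains (EM), then $\LL^c=\LP$ and $\LL=\LP+\text{(ECQ)}$; put
$J=\{0,2\}$. Otherwise $\Kt_3$ is a model of $\LL$ by Lemma~\ref{lem:glut};
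put $J=\{0,1,2\}$. In both cases $\Tt_j$ is a model of $\LL$ iff $j\in J$.

\emph{Step 2: the local models of $\LL^c$.} First we note that a set
satisfiable in one of the matrices
\begin{equation}\label{eq:chain}
\Tt_0,\quad\Tt_1,\quad\Kt_3^\nabla,\quad\Tt_2,\quad\Qt_0,\quad\Qt_1
\end{equation}
is satisfiable in all later ones. The first, second and last steps are
inclusions, and the fourth collapses the inner elements. For the third,
consider the submatrix of $\Kt_3\times\Bt_2$ on $\{(0,0),(a,0),(a,1),(1,1)\}$.
It projects strictly onto $\Kt_3$ and homomorphically onto $\Bt_2$. Extend
both projections to the $\nabla$-expansions and use (M1).

Let $\Nt$ be a proper local model of $\LL^c$ with a glut. Say that $\Nt$ has
\emph{type} $\Qt_0$ if all its inner elements are designated, and type $\Qt_1$
otherwise. We claim that $\Nt$ has the same logic as its type, and satisfies
every set that its type satisfies. In the first case $\Nt$ maps strictly onto
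$\Qt_0$. In the second, $\Log\Qt_1=\LP^\nabla\subseteq\Log\Nt$ by
Lemmas~\ref{lem:trans} and~\ref{lem:local}. By taking meets we find a glut
$c\leq\nnot c$ and an undesignated inner element $d\leq c$. The chain
$0<d<c\leq\nnot c<\nnot d<1$ is a submatrix that maps strictly onto $\Qt_1$,
and the claim follows.

Now let $\Nt$ be a local model of $\LL^c$ without a glut. Say that it has type
$\Tt_0$ if it has no inner elements, type $\Tt_2$ if it has a designated inner
element, and type $\Tt_1$ otherwise. We claim that its type $\Tt_j$ has
$j\in J$ and has the same satisfiable sets as $\Nt$. For $j\leq1$, $\Nt$ maps
strictly onto $\Tt_j$. For $j=2$, take a designated inner element
$d\geq\nnot d$. Then $\{0,\nnot d,d,1\}$ is a copy of $\Tt_2$ in $\Nt$. In the
other direction, let $\Mt$ be the $\Sigma$-reduct of $\Nt$. As no $\chi_k$ is
satisfiable in $\Mt$, its filter extends to a prime filter $P$ containing no
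element $x\land\nnot x$. Sending $x$ to $1$ if $x\in P$, to $0$ if
$\nnot x\in P$, and to $a$ otherwise defines a homomorphism $\Mt\to\Kt_3$.
Lemma~\ref{lem:local} gives homomorphisms $\Nt\to\Mt^\nabla\to\Kt_3^\nabla$,
and the claim follows from~\eqref{eq:chain}.

\emph{Step 3: the upper bound.} Let $\Nt$ be an IS-matrix that is a model of
$\LL$ but not of $\LL^\nabla$. Its stalks are models of $\LL^c$ by
Lemma~\ref{lem:guard}(iii). Those that are improper or have no glut are models
of $\LL^\nabla$, by Step~1 and Lemma~\ref{lem:local}. So some proper stalk has
a glut. Since (ECQ) fails in that stalk but holds in $\Nt$,
Lemma~\ref{lem:patch} shows that some other stalk has no glut. Let $i$ be
largest, and $j$ least, such that $\Qt_i$ and $\Tt_j$ are types of stalks.

Let $\rr\in\LL^\nabla$. By Step~2, $\rr$ fails in some stalk iff it fails in
$\Qt_i$, and its premisses are satisfiable in all stalks iff they are
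satisfiable in $\Tt_j$. As $\rr$ holds in $\Tt_j$, these two conditions
together say that $\rr$ fails in $\Qt_i\times\Tt_j$. By Lemma~\ref{lem:patch},
if $\rr$ fails in $\Nt$ then it fails in $\Qt_i\times\Tt_j$, and conversely if
$\rr$ is finite. Applying (M3) to the logic $\LL^\nabla\cap\Log\Nt$, we get
\[
\LL^\nabla\cap\Log\Nt=\LL^\nabla\cap\Log(\Qt_i\times\Tt_j).
\]
Every member of $I(\LL)$ is therefore one of the finitary logics
\[
\Lambda_D=\LL^\nabla\cap\Log\{\Qt_i\times\Tt_j:(i,j)\in D\},\qquad
D\subseteq\{0,1\}\times J .
\]
A rule of $\LL^\nabla$ that fails in $\Qt_i\times\Tt_j$ still fails if $i$ or
$j$ is increased. So we may take $D$ to be a down-set in the product order.

\emph{Step 4: the lower bound.} For $j\in J$, the matrix $\Qt_i\times\Tt_j$ is
a model of $\LL^c$ without a glut. Hence each $\Lambda_D$ belongs to $I(\LL)$.
Let $\rr_0$ be (ECQ), let $\rr_1$ be $p\land\nnot p,\nabla q\vdash q$, and put
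\[
\tau_0=\top,\qquad\tau_1=\nabla(u\land\nnot u),\qquad
\tau_2=u\land\nabla\nnot u ,
\]
where $u$ is a new variable. Then $\rr_i$ fails in $\Qt_{i'}$ iff $i\leq i'$,
and $\tau_j$ is satisfiable in $\Tt_{j'}$ iff $j\leq j'$. Let $\rr_{ij}$ be
$\rr_i^g$ with the extra premiss $\tau_j$. It holds in all local matrices
without a glut, so it belongs to $\LL^\nabla$. By (M2) it fails in
$\Qt_{i'}\times\Tt_{j'}$ iff $(i,j)\leq(i',j')$. Thus, for a down-set $D$ and
$j\in J$, we have $\rr_{ij}\in\Lambda_D$ iff $(i,j)\notin D$. So $I(\LL)$ is
dually isomorphic to the lattice of down-sets of $\{0,1\}\times J$. This has
six elements if $|J|=2$ and ten if $|J|=3$.
\end{proof}

\subsection{Matrices from graphs}

The constructions of this subsection, and Lemmas~\ref{lem:alpha}
and~\ref{lem:dec}, are those of~\cite{Pr} in a slightly different form; we
include proofs for convenience. Graphs are finite, non-empty and undirected,
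and may have loops. We write $G\to H$ if there is a graph homomorphism from
$G$ to $H$.

Let $G$ have vertex set $V$ and no isolated vertices. The elements of the
DM-matrix $\mu(G)$ are the pairs $(X,Y)$ of subsets of $V$ such that no vertex
in $X$ is adjacent to a vertex in $Y$. The operations are determined by
\[
(X,Y)\land(X',Y')=(X\cap X',Y\cup Y'),\qquad\nnot(X,Y)=(Y,X).
\]
Only the top element $(V,\emptyset)$ is designated, so $\mu(G)$ validates
(DS). Note that $(X,Y)$ is designated as soon as $X=V$. Restriction to a
single vertex gives a homomorphism $\mu(G)\to\Et_4$. The construction turns
disjoint unions into products. A homomorphism $G\to H$ that is onto on
vertices induces, by preimages, a strict embedding $\mu(H)\to\mu(G)$.

For a loopless graph $H$, with one variable $p_u$ for each vertex $u$, put
\[
\alpha_H:=\bigvee_{u}\Bigl(p_u\land
\bigwedge\{\nnot p_w:w\text{ is not adjacent to }u\}\Bigr).
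\]

\begin{lemma}\label{lem:alpha}
$\alpha_H$ is satisfiable in $\mu(G)$ iff $G\to H$.
\end{lemma}

\begin{proof}
A valuation $p_u\mapsto(X_u,Y_u)$ designates $\alpha_H$ iff for each $v\in V$
there is a vertex $f(v)$ of $H$ such that $v\in X_{f(v)}$, and $v\in Y_w$ for
all $w$ not adjacent to $f(v)$. Such an $f$ is a homomorphism: if $f(v)$ and
$f(v')$ are not adjacent, then $v\in X_{f(v)}$ and $v'\in Y_{f(v)}$, so $v$
and $v'$ are not adjacent. Conversely, given a homomorphism $f$, take
$X_u=f^{-1}(u)$ and $Y_u=\{v:f(v)\text{ is not adjacent to }u\}$.
\end{proof}

\begin{lemma}\label{lem:dec}
Every finite proper DM-matrix maps strictly onto a finite product in which
each factor is $\Bt_2$, $\Et_4$, some $\mu(G)$, or a proper DM-matrix with a
glut.
\end{lemma}

\begin{proof}
By duality~\cite{CoFo}, the algebra consists of the up-sets $U$ of a finite
poset $S$ with an order-reversing involution $\iota$, where
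$\nnot U=S\setminus\iota[U]$. The filter is $\{U:V\subseteq U\}$ for a
non-empty antichain $V$. Restriction to $V\cup\iota[V]$ is a strict surjective
homomorphism, so we may assume $S=V\cup\iota[V]$. Any partition of $S$ into
sets closed under $\iota$ and under comparability decomposes the matrix as a
product.

A point of $V\cap\iota[V]$ is incomparable with all other points, and its
$\iota$-orbit contributes a factor $\Bt_2$ or $\Et_4$. Remove these points.
Then $V$ and $\iota[V]$ are disjoint antichains, and $S$ has no three-element
chain. The relation $v<\iota(w)$ on $V$ is symmetric. Let $W$ be the set of
its non-isolated vertices. The points of $W$ are minimal in $S$, so
$W\cup\iota[W]$ is closed under comparability. If $W\neq\emptyset$, the
corresponding factor is isomorphic to $\mu(G)$, where $G$ is the graph on $W$,
via
\[
U\mapsto(\{v\in W:v\in U\},\{v\in W:\iota(v)\notin U\}).
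\]
In the remaining factor, if there is one, $V\setminus W$ is a designated
up-set equal to its own negation.
\end{proof}

For $m\geq2$, call a graph \emph{$m$-rich} if it is loopless and each of its
vertices lies in a clique of size $m$.

\begin{lemma}\label{lem:rich}
Let $\LL$ be finitary with $\LL\neq\LL^c$, and suppose that some
$(\mathrm{EM}_k)$ is not in $\LL^c$. There are $m\geq2$ and a proper DM-matrix
$\Mt_0$, a model of $\LL^c$ but not of $\LL$, such that for every $m$-rich
graph $G$:
\begin{enumerate}[(i)]
\item $\alpha_G$ is satisfiable in $\Mt_0$;
\item $\mu(G)$ is a model of $\LL^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M3) and Lemma~\ref{lem:c}(i), any finite rule outside $\LL^c$ fails in a
model of $\LL^c$ of one of the four kinds listed in Lemma~\ref{lem:dec}.
Choose such a model $\Mt_0$ for a finite rule in $\LL\setminus\LL^c$, and such
a model $\Mt_1$ for $(\mathrm{EM}_k)$. Each of them satisfies some $\chi_l$.
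So neither is $\Bt_2$, and neither is $\mu(H)$ for a graph $H$ with a loop,
since a vertex with a loop never lies in $X\cap Y$. Take $m$ at least the
number of vertices of $H$ whenever $\Mt_0$ or $\Mt_1$ is $\mu(H)$. Such an $H$
then maps into any $m$-rich $G$, with any prescribed vertex in the image.

(i) If $\Mt_0$ has a glut, assign it to all variables. If $\Mt_0=\mu(H)$, use
Lemma~\ref{lem:alpha}. If $\Mt_0=\Et_4$, note that $\alpha_G$ is satisfiable
in $\mu(G)$, which maps to $\Et_4$.

(ii) If $\Mt_1$ is $\Et_4$ or has a glut, its logic is $\ETL$ or $\B$
(Lemma~\ref{lem:glut}). Then $\LL^c\subseteq\ETL\subseteq\Log\mu(G)$. If
$\Mt_1=\mu(H)$, a disjoint union of copies of $H$ maps onto the vertices of
$G$. So $\mu(G)$ embeds strictly into a power of $\Mt_1$.
\end{proof}

We now use the fact that every countable poset embeds into the homomorphism
order of finite loopless graphs~\cite{PuTr,HuNe}. For binary sequences,
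$s\preceq t$ means that $s$ is a finite initial segment of $t$.

\begin{lemma}\label{lem:tree}
For each $m\geq2$ there are $m$-rich graphs $G_s$ $(s\in2^{<\omega})$ such
that $G_t\to G_s$ iff $s\preceq t$. When $s\preceq t$, the homomorphism can be
chosen onto on vertices.
\end{lemma}

\begin{proof}
Choose loopless graphs $H_s$ with $H_t\to H_s$ iff $s\preceq t$. Let $H^+$
denote $H$ with a new vertex, the apex, adjacent to all old ones. For loopless
graphs, $G\to H$ iff $G^+\to H^+$. To see the non-trivial direction, let
$f\colon G^+\to H^+$. If $f$ sends apex to apex, it maps $G$ into $H$. If it
sends the apex to a vertex $h$ of $H$, it maps $G$ into the neighbours of $h$,
and we redirect to $h$ the vertices sent to the apex. Adding $m$ apices in
succession, we may thus assume that each $H_s$ is $m$-rich.

Let $G_t$ be the categorical product $\prod_{s\preceq t}H_s$. It is $m$-rich
and homomorphically equivalent to $H_t$. For $s\preceq t$ it projects onto
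$G_s$.
\end{proof}

Given such a family, fix strict embeddings of $\mu(G_s)$ into $\mu(G_{s0})$
and $\mu(G_{s1})$. For $x\in2^\omega$, let $\Gt_x$ be the union of the chain
of matrices $\mu(G_s)$ with $s\preceq x$; it is a proper DM-matrix. Write
$\alpha_s$ for $\alpha_{G_s}$, choosing disjoint sets of variables for
distinct $s$ and leaving infinitely many variables unused. Put
$\Gamma_x=\{\alpha_s:s\preceq x\}$. A formula is satisfiable in $\Gt_y$ iff it
is satisfiable in a member of the chain, so Lemma~\ref{lem:alpha} gives:
\begin{equation}\label{eq:indep}
\begin{aligned}
&\alpha_s\text{ is satisfiable in }\Gt_y\text{ iff }s\preceq y;\\
&\Gamma_x\text{ is satisfiable in }\Gt_y\text{ iff }x=y .
\end{aligned}
\end{equation}

\subsection{Infinite intervals and the classification}

\begin{proposition}\label{prop:inf}
Under the hypotheses of Lemma~\ref{lem:rich}, $I(\LL)$ has
$2^{2^{\aleph_0}}$ members, of which $2^{\aleph_0}$ are finitary.
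\end{proposition}

\begin{proof}
There are $2^{\aleph_0}$ rules and $\aleph_0$ finite rules, which gives the
upper bounds. Take $\Mt_0$ and $m$ from Lemma~\ref{lem:rich}, and construct
the matrices $\Gt_x$ for this $m$. They are models of $\LL^c$, because $\LL^c$
is finitary. Every set of formulas $\alpha_s$ is satisfiable in $\Mt_0$.

For each $x\in2^\omega$ we choose a matrix $\Nt_x$ and a finite rule
$\rr_x\in\LL$, distinguishing two cases.
\begin{enumerate}[(A)]
\item If $\Mt_0\times\Gt_x$ is a model of $\LL$, let
$\Nt_x=\Mt_0^\nabla\times\Gt_x^\nabla$, and let $\rr_x$ fail in $\Mt_0$.
\item Otherwise, let $\Nt_x=(\Mt_0\times\Gt_x)^\nabla\times\Tt_0$, and let
$\rr_x$ fail in $\Mt_0\times\Gt_x$.
\end{enumerate}
In both cases $\Nt_x$ is a model of $\LL$, by (M4) and Lemma~\ref{lem:c}(ii).
We write $\rr_x^g$ in variables that occur in no $\alpha_s$.

Let $Z\subseteq2^\omega$ be a set whose members all fall under the same case.
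Suppose that for $x\in Z$ we have sets $\Delta_x\subseteq\Gamma_x$ such that
$\Delta_x$ is unsatisfiable in $\Gt_y$ for all $y\in Z\setminus\{x\}$. We
define rules $\mathsf s_x\in\LL^\nabla$ such that, for $x,y\in Z$,
\begin{equation}\label{eq:sep}
\mathsf s_x\text{ fails in }\Nt_y\quad\text{iff}\quad x=y .
\end{equation}

In case (A), let $\mathsf s_x$ be $\rr_x^g$ with the extra premisses
$\Delta_x$. For $y\neq x$ these are unsatisfiable in $\Nt_y$. In $\Nt_x$ they
are satisfiable, and $\rr_x^g$ fails by Lemma~\ref{lem:guard}(i). As the
variables are disjoint, \eqref{eq:sep} follows.

In case (B), first add the premisses $\Delta_x$ to $\rr_x$. The resulting rule
belongs to $\LL$, so it holds in $\Tt_0$. It fails in
$(\Mt_0\times\Gt_y)^\nabla$ iff $x=y$. Let $\mathsf s_x$ be its guarded form.
Then \eqref{eq:sep} follows from Lemma~\ref{lem:guard}(i).

By~\eqref{eq:sep}, the logics $\ISL+\LL+\{\mathsf s_x:x\in Z'\}$, for
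$Z'\subseteq Z$, are pairwise distinct members of $I(\LL)$. One of the two
cases holds for continuum many $x$. Taking these as $Z$, with
$\Delta_x=\Gamma_x$, we get $2^{2^{\aleph_0}}$ logics by~\eqref{eq:indep}. One
of the two cases also holds for infinitely many of the sequences
$x=0^n1000\cdots$. Taking these as $Z$, with $\Delta_x=\{\alpha_{0^n1}\}$, we
get $2^{\aleph_0}$ finitary logics.
\end{proof}

\begin{theorem}\label{th:count}
Let $\LL$ be a finitary super-Belnap logic.
\begin{enumerate}[(i)]
\item If $\LL=\LL^c$, then $\LL^\nabla=\ISL+\LL$, so $|I(\LL)|=1$.
\item If $\LL\neq\LL^c$ and $\LL^c$ contains every $(\mathrm{EM}_k)$, then
$|I(\LL)|=6$ for $\LL=\LP+\mathrm{(ECQ)}$, and $|I(\LL)|=10$ for any other
$\LL$. All members of $I(\LL)$ are finitary.
\item In all other cases $|I(\LL)|=2^{2^{\aleph_0}}$, and $I(\LL)$ has exactly
$2^{\aleph_0}$ finitary members.
\end{enumerate}
\end{theorem}

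\begin{proof}
In (i), $\LL=\B+\R$ for a set $\R$ of finite rules with classically
satisfiable premisses. By Lemma~\ref{lem:guard}(ii) and (iii), $\R$ and $\R^g$
are valid in the same IS-matrices, so Theorem~\ref{th:ax} gives the claim. The
other items are Propositions~\ref{prop:fin} and~\ref{prop:inf}.
\end{proof}

\begin{example}
All four values occur. The usual rules for $\ETL$, $\LP$, classical logic and
the Kleene logics $\Log\Kt_3$ and $\mathcal K_\leq=\Log\{\Kt_3,\Pt_3\}$
(see~\cite[Prop.~5.11]{MR}) have classically satisfiable premisses. These
logics fall under (i), so the five axiomatizations in~\cite[Thm.~5.12]{MR}
are correct.

Let $\LL$ be $\LP+\text{(ECQ)}$ or $\mathcal K_\leq+\text{(ECQ)}$; only the
second has $\Kt_3$ as a model. Since $\Pt_3\times\Bt_2$ is a model of $\LL$,
the matrix $\Pt_3$ is a model of $\LL^c$, though not of $\LL$. Moreover
$\LL^c\supseteq\mathcal K_\leq$, which contains every $(\mathrm{EM}_k)$. So
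these two logics give the values $6$ and $10$.

Finally, let $\LL\neq\B$ be a non-trivial extension of $\B$ by finite rules of
the form $\Gamma\vdash\bot$, such as $\ECQ$. Then $\Mt_4\times\Bt_2$ is a
model of $\LL$. Hence $\LL^c=\B$, and $\LL$ falls under (iii).
\end{example}

\subsection{Non-finitary logics}

Fix a family as in Lemma~\ref{lem:tree}, say with $m=2$. For
$Z\subseteq2^\omega$ let $\LL_Z=\B+\{\Gamma_x\vdash\bot:x\in Z\}$.
By~\eqref{eq:indep}, $\Gt_y$ is a model of $\LL_Z$ iff $y\notin Z$. So the
logics $\LL_Z$ are pairwise distinct, and hence so are the logics
$\LL_Z^\nabla$.

\begin{corollary}\label{cor:card}
Each of $\B$ and $\ISL$ has exactly $2^{2^{\aleph_0}}$ extensions.
\end{corollary}

The same logics show that finitarity is needed in Theorem~\ref{th:ax} and in
the last claim of Corollary~\ref{cor:emb}.

\begin{proposition}\label{prop:sharp}
Let $Z$ and $Z'$ be complementary dense subsets of the Cantor space
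$2^\omega$, and let $\LL=\LL_Z\lor\LL_{Z'}$. Then
\[
\LL_Z^\nabla\lor\LL_{Z'}^\nabla\neq\LL^\nabla\qquad\text{and}\qquad
\ISL+\{\rr^g:\rr\in\LL\}\neq\LL^\nabla .
\]
\end{proposition}

\begin{proof}
A tuple $(c_s)\in\prod_{|s|=n}\mu(G_s)^\nabla$ determines the element of
$\prod_x\Gt_x^\nabla$ whose $x$-th coordinate is $c_s$ for $s\preceq x$. Say
that such an element has \emph{level} $n$. It then also has level $n+1$, so
the elements that have a level form a proper submatrix $\Nt$. For each element
of $\Nt$, the set of coordinates at which it is designated is clopen.

For a non-empty clopen set $O$, let $\Nt|_O$ be the projection of $\Nt$ to the
coordinates in $O$. By density, its further projections into
$\prod_{x\in O\cap Z'}\Gt_x^\nabla$ and $\prod_{x\in O\cap Z}\Gt_x^\nabla$ are
strict. So $\Nt|_O$ is a model of $\LL_Z^\nabla$ and of $\LL_{Z'}^\nabla$, and
hence of $\LL$. In particular, $\Nt$ is a model of
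$\LL_Z^\nabla\lor\LL_{Z'}^\nabla$. It also validates $\rr^g$ for every
$\rr\in\LL$. Indeed, a value of $\nabla z$ in $\Nt$ is $\hat0$ on a clopen set
$O$ and $\hat1$ elsewhere, and if $O\neq\emptyset$ then $\rr$ holds in
$\Nt|_O$.

It remains to show that $\Nt$ is not a model of $\LL^\nabla$. Take variables
$z_0,z_1,\dots$ that occur in no $\alpha_s$, and put
\[
\varepsilon_s=\bigwedge_{i:\,s_i=1}\nabla z_i\ \land
\bigwedge_{i:\,s_i=0}\nnot\nabla z_i,\qquad
\Theta=\{\alpha_s\lor\nnot\varepsilon_s:s\in2^{<\omega}\}.
\]
For any valuation on a matrix $\Mt^\nabla$ there is $x\in2^\omega$ such that
$\varepsilon_s$ has value $\hat1$ for all $s\preceq x$. If the valuation
designates $\Theta$, it therefore designates $\Gamma_x$. This is impossible
when $\Mt$ is a proper model of $\LL$. So $\Theta\vdash\bot$ is a rule of
$\LL^\nabla$.

On the other hand, $\Theta$ is satisfiable in $\Nt$. Send $z_i$ to the element
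of level $i+1$ that is $\hat1$ where $x_i=1$ and $\hat0$ elsewhere. Send the
variables of $\alpha_s$ to elements of level $|s|$ whose $s$-th components
satisfy $\alpha_s$ in $\mu(G_s)^\nabla$. At the coordinate $x$, the formula
$\alpha_s$ is then designated if $s\preceq x$, and $\nnot\varepsilon_s$ is
designated otherwise.
\end{proof}

Thus the embedding of the lattice of \emph{all} super-Belnap logics given
in~\cite[Cor.~4.13]{MR} and in~\cite{GGMMR} is an order embedding that
preserves meets (Lemma~\ref{lem:trans}), but not a lattice embedding.

\section{Conclusions and future work}\label{sec:conc}

For finitary $\LL$, we now have a Hilbert calculus for $\LL^\nabla$ and know
how many logics lie between $\ISL+\LL$ and $\LL^\nabla$. By the term
equivalence established in~\cite{GGMMR}, these results carry over to the
logics of perfect paradefinite algebras.

We leave two questions open. First, $I(\LL)$ contains only the conservative
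expansions below $\LL^\nabla$, and there can be others: $\Log\Tt_0$ is one for
classical logic. We do not know which cardinals occur when all conservative
expansions of $\LL$ that extend $\ISL$ are counted. Second,
Proposition~\ref{prop:sharp} shows that a calculus for $\LL^\nabla$, with
$\LL$ non-finitary, may need rules that combine continuum many rules of $\LL$
in a single case distinction. It would be interesting to characterize the
non-finitary logics for which guarded rules are enough.

\end{document}
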